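\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\hat{\mathcal R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\e}{\varepsilon}
\newcommand{\eop}{\hfill\rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\LARGE A short derivation of the Gamma-function form\\[0.15cm]
of the $osp$ invariant $R$-operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{abstract}
\noindent
Isaev, Karakhanyan and Kirschner found that the $\R$-operator which
intertwines two orthosymplectic super-oscillator $L$-operators is a ratio of
Euler Gamma-functions of one invariant $z$. We obtain this result from a single
identity. The two sides of the $RLL$ relation differ by
$c_+W\bar c_++c_-W\bar c_-$, where the oscillators $c_\pm,\bar c_\pm$ shift $z$
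by one unit and $W=0$ is the finite-difference equation of the Gamma ratio. The
identity follows by multiplying out two $L$-operators, and the dimension, the
metric and the grading do not enter this calculation. It shows that the
finite-difference equation is both necessary and sufficient for the $RLL$
relation.
\end{abstract}

\section{Introduction}

The Yangians of the orthogonal, symplectic and orthosymplectic types have
$L$-operators which are linear in the spectral parameter and quadratic in the
generators of a Clifford, oscillator or super-oscillator algebra $\A$. The
$\R$-operator exchanges the spectral parameters in a product of two such
$L$-operators. It was first found as an expansion over the invariants in
$\A\otimes\A$. This was done for the orthogonal algebras by Shankar and Witten
\cite{SW} (see also \cite{CDI}), for the symplectic algebras in \cite{IKK15},
and for $osp$ in \cite{FIKK}.

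Karakhanyan and Kirschner \cite{KaKi} obtained a closed formula for $so$ and
$sp$. It is a ratio of Gamma-functions of one bilinear invariant $z$, similar
to the $s\ell(2)$ formula of Faddeev, Tarasov and Takhtajan (FTT) \cite{FTT}.
Its extension to $osp$ is the main result of Isaev, Karakhanyan and Kirschner
\cite[Proposition 9]{IKK}. Later the spinor $R$-matrices of the even orthogonal
algebras were studied by means of Howe duality \cite{BK} and of the split
Casimir operator \cite{IP}. Spectral decompositions for quantum affine
orthosymplectic superalgebras are given in \cite{KLO}.

The derivation in \cite{KaKi,IKK} splits the $RLL$ relation into an invariance
condition and a second matrix equation. After the first has been checked, four
scalar contractions of the second are evaluated with the help of identities
which involve the superdimension $\omega$. A common factor $z^2-\omega^2/4$ is
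then cancelled, and a finite-difference equation remains. In this way one gets
a necessary condition. The return from the four contractions to the matrix
relation is not spelled out there.

Here we give a shorter proof, which covers both directions. We take from
\cite{KaKi,IKK} the invariant $z$ and its shift operators $c_\pm$. The
difference is that we write the product of the $L$-operators itself in terms of
$c_\pm$. Apart from a scalar it has four terms. Two of them drop out of the
$RLL$ relation, and each of the other two displays the finite-difference
equation. Thus the separate invariance check, the contraction identities, the
four contractions and the factor $z^2-\omega^2/4$ all disappear. No result of
the papers quoted above is used without proof.

Section 2 contains the definitions and the shift rule, and Section 3 the proof
of the FTT formula. In Section 4 we pass to representations of $\A\otimes\A$,
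including the purely fermionic ones. Section 5 recovers the contractions of
\cite{IKK} from our identity.

\section{Super-oscillators and the $L$-operator}

We keep the conventions of \cite{IKK}. The indices $a,b,\ldots=1,\ldots,N+M$
carry a grading $[a]=0,1$, and $\epsilon=\pm1$ is a fixed sign. The super-metric
$\e_{ab}$ is an invertible complex matrix, with inverse $\bar\e^{ab}$, such that
$\e_{ab}=0$ for $[a]\neq[b]$ and $\e_{ab}=\epsilon(-1)^{[b]}\e_{ba}$. The algebra
$\A\otimes\A$ has the generators $c_1^a,c_2^a$ and the relations
\begin{equation}\label{osc}
c_i^a c_j^b=\eta_{ab}\,c_j^b c_i^a+\delta_{ij}\,\bar\e^{ab}\,,
\qquad \eta_{ab}=-\epsilon(-1)^{[a][b]}\,,\qquad i,j=1,2\,.
\end{equation}
Repeated indices are summed, those of the sign $\eta_{ab}$ not being counted.
We call the index $a$ bosonic if $\eta_{aa}=1$ and fermionic otherwise.

Let $c_i$ be the column with the entries $c_i^a$, and let $\bar c_i$ be the row
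with the entries
$\bar c_{ib}=c_i^a\e_{ab}=\epsilon(-1)^{[b]}\e_{ba}c_i^a$. Then the
super-oscillator $L$-operators are the matrices
\begin{equation}\label{L}
L_i(u)=u+c_i\,\bar c_i\,,
\end{equation}
and the $RLL$ relation of \cite[Section 6]{IKK} reads
\begin{equation}\label{RLL}
\R(u|z)\,L_1(u+v)\,L_2(v)=L_1(v)\,L_2(u+v)\,\R(u|z)\,.
\end{equation}
All products are ordinary products of matrices with non-commuting entries. As
in \cite{IKK}, the operator $\R$ is sought as a function of the invariant
\begin{equation}\label{z}
z=\sigma\,\bar c_1c_2=\sigma\,\e_{ab}c_1^ac_2^b\,,\qquad \sigma^2=-1\,.
\end{equation}
We put
\begin{equation}\label{cpm}
c_\pm=\tfrac12(c_1\pm\sigma c_2)\,,\qquad
\bar c_\pm=\tfrac12(\bar c_1\pm\sigma\bar c_2)\,.
\end{equation}

\begin{proposition}[see \cite{KaKi,IKK}]\label{pshift}
For every polynomial $f$ we have
\begin{equation}\label{shift}
f(z)\,c_\pm=c_\pm\,f(z\mp1)\,,\qquad
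f(z)\,\bar c_\pm=\bar c_\pm\,f(z\mp1)\,.
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
In each non-zero term of $J=\e_{ab}c_1^ac_2^b$ one has $[a]=[b]$. Hence the two
signs which a generator acquires in passing through this term cancel:
\begin{align*}
J\,c_2^d&=\e_{ab}\,c_1^a\,(\eta_{bd}\,c_2^dc_2^b+\bar\e^{bd})=c_2^d\,J+c_1^d\,,\\
c_1^d\,J&=\e_{ab}\,(\eta_{da}\,c_1^ac_1^d+\bar\e^{da})\,c_2^b=J\,c_1^d+c_2^d\,.
\end{align*}
Thus $[z,c_1]=-\sigma c_2$ and $[z,\sigma c_2]=-c_1$. Their sum and difference
give $z\,c_\pm=c_\pm(z\mp1)$, and we iterate this relation. The entries of
$\bar c_\pm$ are linear combinations of those of $c_\pm$ and obey the same rule.
\eop

To speak of Gamma-functions of $z$, we adjoin to $\A\otimes\A$ the meromorphic
functions of $z$, subject to the rule (\ref{shift}). This corresponds to the
calculations of \cite{IKK}, where such functions are shifted by $c_\pm$ and
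polynomials in $z$ are cancelled. It makes sense if there is at least one
bosonic index $a$, which we assume until the end of Section 3. For this index
and some $b$, eq.~(\ref{osc}) gives the Heisenberg relation
$[c_+^a,c_-^b]=\frac12\bar\e^{ab}\neq0$. Therefore
\begin{equation}\label{nonnil}
(c_+^a)^k\neq0\,,\qquad k=1,2,\ldots\,,
\end{equation}
since $k$ commutators with $c_-^b$ turn $(c_+^a)^k$ into a non-zero number.

\medskip
\noindent{\bf Remark 1.}
Explicitly, the extended algebra is
${\mathcal M}\otimes_{{\mathbb C}[z]}(\A\otimes\A)$, where ${\mathcal M}$ is the
field of meromorphic functions, with the product
$(f\otimes X)(g\otimes Y)=f(z)g(z-k)\otimes XY$ for $[z,X]=kX$. It is non-zero
provided that $z$ obeys no polynomial equation in $\A\otimes\A$. Such an
equation would leave only finitely many eigenvalues for $[z,\,\cdot\;]$, whereas
the elements (\ref{nonnil}) have the eigenvalues $-1,-2,\ldots$

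\section{The derivation of the FTT type $R$-operator}

We fix $u$ and $v$, abbreviate $\R(z)=\R(u|z)$, and define
\begin{equation}\label{W}
W(z)=(z-u)\,\R(z+1)-(z+u)\,\R(z-1)\,.
\end{equation}

\begin{proposition}\label{pkey}
For any function $\R(z)$ the following identity holds:
\begin{equation}\label{key}
\begin{aligned}
\R(z)\,L_1(u+v)L_2(v)&-L_1(v)L_2(u+v)\,\R(z)\\
&=c_+\,W(z)\,\bar c_++c_-\,W(z)\,\bar c_-\,.
\end{aligned}
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
Since $\bar c_1c_2=-\sigma z$, we have
$$
L_1(p)L_2(q)=pq+q\,c_1\bar c_1-p\,(\sigma c_2)(\sigma\bar c_2)
-c_1\,z\,(\sigma\bar c_2)\,.
$$
We insert $c_1=c_++c_-$, $\sigma c_2=c_+-c_-$ and the same expressions for the
rows. Without reordering any factors we get
\begin{equation}\label{LL}
\begin{aligned}
L_1(p)L_2(q)={}&pq+c_+(p+q+z)\,\bar c_-+c_-(p+q-z)\,\bar c_+\\
&-c_+(z+p-q)\,\bar c_++c_-(z-p+q)\,\bar c_-\,.
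\end{aligned}
\end{equation}
The first line is symmetric in $p$ and $q$. It also commutes with $\R(z)$,
because the shifts (\ref{shift}) cancel in each term. So it does not contribute
to (\ref{key}). In the second line we have $p-q=u$ for the first product in
(\ref{key}) and $p-q=-u$ for the second. Moving $\R$ between the two oscillators
by (\ref{shift}), we find that the two products contribute, respectively,
\begin{align*}
&-c_+\,(z+u)\R(z-1)\,\bar c_++c_-\,(z-u)\R(z+1)\,\bar c_-\,,\\
&-c_+\,(z-u)\R(z+1)\,\bar c_++c_-\,(z+u)\R(z-1)\,\bar c_-\,.
\end{align*}
The difference of these expressions is the right-hand side of (\ref{key}).
\eop

Now we can read off the main result of \cite{IKK}, together with its converse.

\begin{proposition}\label{pmain}
The operator $\R(u|z)$ satisfies the $RLL$ relation (\ref{RLL}) if and only if
\begin{equation}\label{fd}
(z-u)\,\R(u|z+1)=(z+u)\,\R(u|z-1)\,.
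\end{equation}
The general solution of this equation is
\begin{equation}\label{FTT}
\R(u|z)=r(u,z)\,
\frac{\Gamma\big(\frac12(z+1+u)\big)}{\Gamma\big(\frac12(z+1-u)\big)}\,,
\qquad r(u,z+2)=r(u,z)\,.
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
Eq.~(\ref{fd}) says that $W=0$, so it implies (\ref{RLL}) by (\ref{key}).

Conversely, let (\ref{RLL}) hold and put $X_\pm=c_\pm W(z)\bar c_\pm$. Then
$X_++X_-=0$. Since $[z,X_\pm]=\mp2X_\pm$, we also have $X_+-X_-=0$, and so
\begin{equation}\label{Xp}
0=X_+=W(z+1)\,c_+\bar c_+\,.
\end{equation}
A non-zero function $W$ would be invertible. This would give $c_+^ac_+^b=0$ for
all $a,b$, contrary to (\ref{nonnil}). Hence $W=0$.

Finally, let $G(z)$ be the ratio of Gamma-functions in (\ref{FTT}). From
$\Gamma(x+1)=x\Gamma(x)$ we get $(z-u)G(z+1)=(z+u)G(z-1)$. Thus $\R=rG$ solves
(\ref{fd}) exactly when $r(u,z+1)=r(u,z-1)$.
\eop

\noindent{\bf Remark 2.}
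The proof of Proposition \ref{pkey} uses no commutation relation other than
(\ref{shift}). Hence (\ref{key}), and the sufficiency of (\ref{fd}), hold for any
way of defining functions of $z$ which respects this rule, whether or not the
functions are meromorphic.

\medskip
\noindent{\bf Remark 3.}
The $osp$ invariance of $\R$ is visible in the same variables. Up to a multiple
of the unit matrix, the matrix of $osp$ generators in $\A\otimes\A$ is
$c_1\bar c_1+c_2\bar c_2=2(c_+\bar c_-+c_-\bar c_+)$, and it commutes with all
functions of $z$.

\section{The $\R$ operator in representations and special cases}

In a representation a non-zero function of $z$ need not be invertible, so the
step after (\ref{Xp}) has to be replaced. We now allow all $N,M,\epsilon$, with
or without bosonic indices.

Let ${\mathcal S}=\bigoplus_{\lambda\in\Lambda}{\mathcal S}_\lambda$ be a
representation of $\A\otimes\A$ in which $z$ is diagonalizable. Here $\Lambda$
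is the set of eigenvalues and ${\mathcal S}_\lambda\neq0$ are the eigenspaces.
For an arbitrary function $f$, the operator $f(z)$ acts on
${\mathcal S}_\lambda$ as $f(\lambda)$. By Proposition \ref{pshift}, $c_\pm^a$
changes the eigenvalue by $\mp1$, so (\ref{shift}) holds for all $f$. A function
given only on $\Lambda$ is extended by zero.

\begin{proposition}\label{prep}
The relation (\ref{RLL}) holds in ${\mathcal S}$ if
\begin{equation}\label{fdl}
(\lambda-u)\,\R(\lambda+1)=(\lambda+u)\,\R(\lambda-1)
\qquad\mbox{whenever}\quad\lambda+1,\;\lambda-1\in\Lambda\,.
\end{equation}
If ${\mathcal S}$ is irreducible, this condition is also necessary.
\end{proposition}

\noindent{\bf Proof.}
The identity (\ref{key}) is valid by Remark 2. The term $X_\pm$ acts on
${\mathcal S}_{\lambda\pm1}$ as $W(\lambda)\,c_\pm\bar c_\pm$ and changes the
eigenvalue to $\lambda\mp1$. So it vanishes there if $W(\lambda)=0$ or if
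$\lambda\mp1\notin\Lambda$. This proves the first statement.

Conversely, (\ref{RLL}) gives $X_+=0$ as before. Let $\lambda+1$ and $\lambda-1$
lie in $\Lambda$. By (\ref{osc}), the algebra is spanned by the monomials in
$c_\pm^a$ in which all factors $c_+$ stand on the right. By irreducibility, one
of them maps ${\mathcal S}_{\lambda+1}$ non-trivially to
${\mathcal S}_{\lambda-1}$. It lowers $z$ by two, so it ends with at least two
factors $c_+$. Hence $c_+\bar c_+\neq0$ on ${\mathcal S}_{\lambda+1}$, and
$W(\lambda)=0$.
\eop

If the two Gamma-functions have no poles on $\Lambda$, we may divide by $G$ as
before. The solutions of (\ref{fdl}) are then exactly the functions
(\ref{FTT}), with the periodicity of $r$ imposed on $\Lambda$.

\subsection{The case of $osp(n|2m)$, $m\geq1$}

Consider the realization used in \cite[Section 7]{IKK}. Here $\epsilon=-1$, and
$\A$ is generated by $x^j,\partial^j$ $(j=1,\ldots,m)$ and by Clifford
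generators $b^\alpha$ $(\alpha=1,\ldots,n)$ with $(b^\alpha)^2=1$. The invariant
is
$$
z=\sigma\sum_{j=1}^m\big(x_1^j\partial_2^j-x_2^j\partial_1^j\big)
+\frac\sigma2\sum_{\alpha=1}^n b_1^\alpha b_2^\alpha\,.
$$
Let ${\mathcal S}$ consist of the polynomials in $x_1^j,x_2^j$ with values in the
spinor module of the $2n$ generators $b_1^\alpha,b_2^\alpha$. This
representation is irreducible.

The bosonic part of $z$ is diagonal on the monomials in $x_1^j\pm\sigma x_2^j$,
and every integer is an eigenvalue. The fermionic part is a sum of $n$ commuting
terms, which independently take the values $\pm\frac12$. Thus
$\Lambda=\frac n2+{\mathbb Z}$, and (\ref{fdl}) is just the operator equation
(\ref{fd}) in ${\mathcal S}$. For generic $u$ the solution contains two free
constants, the values of $r$ on the two classes of $\Lambda$ modulo $2$.

\subsection{The case of $so(n)$}

If all indices are fermionic, $\A\otimes\A$ is the full matrix algebra of the
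spinor module. This is the case $m=0$ of the realization above, and
$\Lambda=\{-\frac n2,-\frac n2+1,\ldots,\frac n2\}$. By Proposition \ref{prep},
the $RLL$ relation is equivalent to (\ref{fd}) at the interior points of
$\Lambda$. At the two end points no condition arises; there (\ref{fd}) would
involve values of $\R$ outside the spectrum. For generic $u$ the general
solution is again (\ref{FTT}).

\section{The relation to the previous approach}

The scalar equations of \cite{KaKi,IKK} are consequences of (\ref{key}).
Contracting (\ref{osc}) with $\e_{ab}$ gives
$\bar c_ic_j+\bar c_jc_i=\omega\,\delta_{ij}$, where
$\omega=\e_{ab}\bar\e^{ab}$. Therefore
$$
\bar c_\pm c_\pm=0\,,\qquad \bar c_\mp c_\pm=\tfrac14(\omega\pm2z)\,.
$$
If $D$ denotes either side of (\ref{key}), we obtain
\begin{equation}\label{contr}
\bar c_\pm\,D\,c_\pm=\tfrac1{16}\,(\omega^2-4z^2)\,W(z)\,,\qquad
\bar c_\mp\,D\,c_\pm=0\,.
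\end{equation}
Up to normalization, these are the four contractions computed in
\cite[Section 6.2]{IKK}. This explains why two of them vanish identically and
the other two give the same equation. It also shows that the factor
$\omega^2-4z^2$ is produced by the contraction. In the representations of
Sections 4.1 and 4.2 this factor has a kernel, because $\omega=n-2m$ and so
$\pm\omega/2\in\Lambda$. Proposition \ref{prep} covers these two eigenvalues as
well.

Reducing an intertwining relation to a two-term recurrence for the eigenvalues
of $\R$ is a classical idea. It was used for $s\ell(2)$ by Kulish, Reshetikhin
and Sklyanin \cite{KRS}, and it underlies the tensor product graph method
\cite{Mac}. In the present case (\ref{LL}) supplies the recurrence directly, so
that no decomposition of the tensor product into $osp$ modules is needed.

\end{document}
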